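\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{The extremal restricted sumsets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of an abelian group $G$, let $2\leq k\leq |A|-2$, and let $k^\wedge A$ be the set of sums of $k$ distinct elements of $A$. Write $p(G)$ for the least order of a non-zero element of $G$. We prove that
$$
|k^\wedge A|\geq\min\{p(G),\,k|A|-k^2+2\}
$$
unless $A$ is an arithmetic progression, a four-point parallelogram, or a copy of one of two sporadic sets of residues, modulo $11$ and modulo $17$. We also prove that if $p(G)\leq k|A|-k^2$, then $|k^\wedge A|>p(G)$ unless $A$ lies in a coset of a subgroup of order $p(G)$. These results sharpen a theorem of Du and Pan and settle two conjectures of Bajnok.
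\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a non-trivial abelian group. Denote by $p(G)$ the least order of a non-zero element of $G$, with $p(G)=\infty$ if $G$ is torsion-free. For finite $G$ this is the least prime dividing $|G|$. Kneser's theorem yields the Cauchy-Davenport inequality in the form
\begin{equation}\label{CD}
|A_1+\cdots+A_r|\geq\min\Big\{p(G),\,1+\sum_{i=1}^r(|A_i|-1)\Big\},
\end{equation}
where $A_1,\ldots,A_r$ are finite non-empty subsets of $G$.

The problem becomes harder when the summands must be distinct. For a finite set $A\subseteq G$, put
$$
k^\wedge A:=\Big\{\sum_{a\in B}a:\ B\subseteq A,\ |B|=k\Big\}.
$$
Settling a conjecture of Erd\H os and Heilbronn, Dias da Silva and Hamidoune \cite{DH94} showed that
\begin{equation}\label{DP}
|k^\wedge A|\geq\min\{p(G),\,k|A|-k^2+1\}
\end{equation}
when $G$ is the group $\Z_p$ of prime order $p$; another proof is in \cite{ANR96}. For arbitrary finite abelian groups, (\ref{DP}) is due to K\'arolyi \cite{Ka04} when $k=2$, and to Du and Pan \cite{DP24} for every $k$.

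One may next ask when (\ref{DP}) is strict. Only the range $2\leq k\leq|A|-2$ is of interest. For sets of integers the answer was given by Nathanson \cite{Na95}, and a refinement involving the diameter was recently obtained by Wang \cite{Wa26}. For $k=2$, K\'arolyi \cite{Ka05} proved the following in every abelian group:
\begin{equation}\label{Kar}
\parbox{0.8\textwidth}{if $|A|\geq5$ and $|2^\wedge A|=2|A|-3<p(G)$, then $A$ is an arithmetic progression.}
\end{equation}
Later work on two summands includes \cite{VW09,DGHM24,LLL26}.

In \cite[Section 3]{Ba15}, Bajnok made two conjectures on equality in (\ref{DP}) for general $k$ and finite $G$. The first says that for $p(G)>k|A|-k^2+1$, the extremal sets are the arithmetic progressions and the four-point parallelograms. The second says that for $|A|\leq p(G)<k|A|-k^2+1$, they are the subsets of cosets of subgroups of order $p(G)$. To our knowledge both have remained open, the first even for $G=\Z_p$. In this paper we settle them.

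\begin{theorem}\label{T1}
Suppose that $A$ is a finite subset of an abelian group $G$, that $2\leq k\leq|A|-2$, and that $p(G)>k|A|-k^2+1$. Then
$$
|k^\wedge A|\geq k|A|-k^2+2,
$$
except in the following cases, in each of which $|k^\wedge A|=k|A|-k^2+1$:
\begin{enumerate}
\item[(i)] $A$ is an arithmetic progression;
\item[(ii)] $k=2$ and $A=\{a,\,a+d,\,a+d',\,a+d+d'\}$;
\item[(iii)] $k=3$ and $A=a+\{0,d,3d,4d,5d,9d\}$, where $d$ has order $11$;
\item[(iv)] $k\in\{3,5\}$ and $A=a+\{\pm d,\pm2d,\pm4d,\pm8d\}$, where $d$ has order $17$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $A$ is a finite subset of an abelian group $G$, that $2\leq k\leq|A|-2$, and that $p(G)<k|A|-k^2+1$. Then
$$
|k^\wedge A|\geq p(G)+1,
$$
except when $A$ lies in a coset of a subgroup of order $p(G)$, in which case $|k^\wedge A|=p(G)$.
\end{theorem}

Thus Bajnok's second conjecture is true, and the first is true apart from (iii) and (iv). These two sets come from the squares modulo $11$ and the non-zero squares modulo $17$. We claim no priority for noticing them; the point is that there are no others. The bound in Theorem \ref{T1} is attained by $\{0,2,3,\ldots,n\}$ in $\Z_p$ for all large $p$. We do not classify the extremal sets in the one remaining case $p(G)=k|A|-k^2+1$, which neither conjecture covers.

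Our framework is that of \cite{DH94}, where (\ref{DP}) is deduced from a bound for the degree of the minimal polynomial of a derivation on an exterior power. In characteristic zero, equality in that bound was studied by Caldeira \cite{Ca}. The splitting of $A$ along a quotient of prime order is taken from \cite{Ka04,DP24}, and the plan of recovering the coefficients of $\prod_{a\in A}(x-a)$ from the first two is that of \cite{Ka05}. We also use the cohomology ring of the Grassmannian (compare \cite{FN16}), the well-known action of $\mathfrak{sl}_2$ on it (see \cite{Pr82}), and some classical semi-invariants of binary forms. Standard facts on tableaux and symmetric polynomials can be found in \cite[Chapter I]{Ma95}.

\section{The proof of Theorem \ref{T1}}

Throughout the paper we write
$$
n=|A|,\qquad m=n-k,\qquad N=km=k|A|-k^2.
$$
Since $m^\wedge A=\sum_{a\in A}a-k^\wedge A$, we are free to interchange $k$ and $m$ in both theorems.

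We begin with some linear algebra over a commutative ring $R$, assuming $1\leq k\leq n-1$. Let $V$ be the module of polynomials of degree less than $n$, with basis $v_i=x^i$ $(0\leq i<n)$, and let $W=\bigwedge^kV$. An endomorphism $Y$ of $V$ induces the endomorphism
$$
\widehat Y(z_1\wedge\cdots\wedge z_k)=\sum_{i=1}^kz_1\wedge\cdots\wedge Yz_i\wedge\cdots\wedge z_k
$$
of $W$. The map $Y\mapsto\widehat Y$ is linear and preserves commutators. A basis of $W$ is given by
$$
w_\lambda=v_{\lambda_k}\wedge v_{\lambda_{k-1}+1}\wedge\cdots\wedge v_{\lambda_1+k-1},\qquad m\geq\lambda_1\geq\cdots\geq\lambda_k\geq0,
$$
and sums over $\lambda$ will run over these partitions only. Let $W_d$ be the span of the $w_\lambda$ with $|\lambda|=d$, so that $W=W_0\oplus\cdots\oplus W_N$. An operator has \emph{degree at most $r$} if it maps each $W_d$ into $\sum_{i\leq d+r}W_i$.

Let $Jv_i=v_{i+1}$ for $i<n-1$, let $Jv_{n-1}=0$, and put $E=\widehat J$. Then $E$ adds one box to $\lambda$ in all possible ways. Hence $E^{N+1}=0$ and
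\begin{equation}\label{SYT}
E^jw_\emptyset=\sum_{|\lambda|=j}f^\lambda w_\lambda,
\end{equation}
where the number $f^\lambda$ of standard Young tableaux divides $j!$ by the hook length formula.

For a monic $\Phi\in R[x]$ of degree $n$, let $T_\Phi$ be multiplication by $x$ modulo $\Phi$ on $V$, and put $D_\Phi=\widehat{T_\Phi}$. The operator $D_\Phi-E$ has degree at most $0$. So for a polynomial $P$ with leading term $cx^j$,
\begin{equation}\label{top}
P(D_\Phi)-cE^j\quad\text{has degree at most }j-1.
\end{equation}
Over a field of characteristic $p>0$, (\ref{SYT}) and (\ref{top}) give the bound of \cite{DH94}:
\begin{equation}\label{deg}
P\neq0\text{ and }P(D_\Phi)=0\quad\Longrightarrow\quad\deg P\geq\min\{p,N+1\}.
\end{equation}

We need two facts relating $D_\Phi$ to the roots of $\Phi$. First, suppose that $\Phi=\prod_{a\in B}(x-a)$, where the differences of distinct elements of $B$ are units. Evaluation on $B$ then gives a basis of $W$ in which
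\begin{equation}\label{diag}
\parbox{0.8\textwidth}{$D_\Phi$ is diagonal, its set of diagonal entries is $k^\wedge B$, and all coordinates of $w_\emptyset$ are units,}
\end{equation}
the coordinates being Vandermonde determinants.

Second, suppose that $R$ is a field and $\Phi=\prod_{i=1}^r(x-c_i)^{n_i}$ with the $c_i$ distinct. Put $V_i=R[x]/((x-c_i)^{n_i})$. Then $W$ is the direct sum of the invariant subspaces $\bigotimes_i\bigwedge^{l_i}V_i$, where $0\leq l_i\leq n_i$ and $\sum l_i=k$. Grade $V_i$ by the powers of $x-c_i$. On such a subspace, $D_\Phi-\sum l_ic_i$ raises the degree by one, and the extreme degrees differ by $\sum l_i(n_i-l_i)$. Therefore $D_\Phi$ is annihilated by
\begin{equation}\label{mu}
\prod_c(x-c)^{\mu(c)},\qquad\text{where }\mu(c)=\max_{\sum l_ic_i=c}\Big(1+\sum_{i=1}^rl_i(n_i-l_i)\Big)
\end{equation}
and $c$ runs over the values of $\sum l_ic_i$.

The next lemma brings general groups into this setting. Its first part is the theorem of Du and Pan, which the argument reproves.

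\begin{lemma}\label{transfer}
Let $A$ be an $n$-element subset of an abelian group $G$.

{\rm(i)} The inequality {\rm(\ref{DP})} holds for $0\leq k\leq n$.

{\rm(ii)} Suppose that $1\leq k\leq n-1$ and $|k^\wedge A|\leq p(G)$. Let $p$ be a prime, let $\pi:G\to\Z_p$ be a homomorphism which is not constant on $A$, and put $\Phi=\prod_{a\in A}(x-\pi(a))$. Then $D_\Phi$ is annihilated by a monic polynomial of degree $|k^\wedge A|$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting with (ii). Let $c_1,\ldots,c_r$ be the elements of $\pi(A)$, and put $A_i=A\cap\pi^{-1}(c_i)$ and $n_i=|A_i|<n$. If $\sum l_i=k$ and $\sum l_ic_i=c$, then
$$
l_1^\wedge A_1+\cdots+l_r^\wedge A_r\subseteq k^\wedge A\cap\pi^{-1}(c).
$$
By (\ref{CD}) and part (i) for the $A_i$, the set on the right has at least $\min\{p(G),\mu(c)\}$ elements. It has fewer than $p(G)$ elements, because $\pi$ takes at least two values on $k^\wedge A$. Hence $\sum_c\mu(c)\leq|k^\wedge A|$, and a multiple of (\ref{mu}) is the required polynomial.

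In (i) we may assume that $1\leq k\leq n-1$ and $|k^\wedge A|<p(G)$. Translate $A$ so that $0\in A$. The finitely generated group $\langle A\rangle$ maps onto $\Z_p$ for some prime $p\geq\min\{p(G),N+1\}$, and this map is not constant on $A$. Now (ii) and (\ref{deg}) give $|k^\wedge A|\geq\min\{p,N+1\}$.
\end{proof}

\begin{lemma}\label{lift}
Let $\pi:G\to G'$ be a homomorphism of abelian groups which is injective on $A$. Suppose that $2\leq k\leq n-2$ and $|k^\wedge A|\leq|k^\wedge\pi(A)|$. Then for distinct $a,b,c,d\in A$, the relation $\pi(a+b)=\pi(c+d)$ implies $a+b=c+d$. If moreover $n\geq5$ and $\pi(A)$ is an arithmetic progression, then so is $A$.
\end{lemma}

\begin{proof}
The map $\pi$ sends $k^\wedge A$ onto $k^\wedge\pi(A)$, so it is injective on $k^\wedge A$. Adding the same $k-2$ further elements of $A$ to $a+b$ and to $c+d$ proves the first assertion. If $\pi(a_1),\ldots,\pi(a_n)$ is a progression, it follows that $a_{i+1}-a_i=a_{j+1}-a_j$ whenever $|i-j|\geq2$. For $n\geq5$ this makes all the differences equal.
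\end{proof}

The core of the paper is the following description of equality in (\ref{deg}). Its proof is given in Section 3. Here $\F$ denotes an algebraic closure of $\Z_p$.

\begin{theorem}\label{T3}
Suppose that $3\leq k\leq m$ and that $p>N+1$ is prime. Let $\Phi\in\F[x]$ be monic of degree $n$. If $D_\Phi$ is annihilated by a monic polynomial of degree $N+1$, then one of the following holds for some $\alpha,\delta,c,c'\in\F$:
\begin{enumerate}
\item[(a)] $\Phi(x+\alpha)=\prod_{i=1}^n\big(x-(2i-n-1)\delta\big)$;
\item[(b)] $(k,m,p)=(3,3,11)$ and $\Phi(x+\alpha)=x^6+cx+c'$;
\item[(c)] $(k,m,p)=(3,5,17)$ and $\Phi(x+\alpha)=x^8+c$.
\end{enumerate}
\end{theorem}

We now deduce Theorem \ref{T1}. In each of the cases (i)--(iv) we have $|k^\wedge A|\leq N+1$, hence equality by (\ref{DP}). This is clear for (i) and (ii). For (iii) and (iv), note that no three distinct elements of $\{0,1,3,4,5,9\}$ sum to $0$ modulo $11$, and no three distinct elements of $\{\pm1,\pm2,\pm4,\pm8\}$ sum to $0$ modulo $17$.

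Conversely, suppose that $|k^\wedge A|=N+1<p(G)$ and $k\leq m$. If $k=2$ and $n=4$, then two of the six sums coincide, which gives (ii). If $k=2$ and $n\geq5$, then (\ref{Kar}) gives (i). So let $k\geq3$. We may assume that $0\in A$ and $G=\langle A\rangle$. Choose a surjection $\pi:G\to\Z_p$ with $p>N+1$ prime. By Lemma \ref{transfer}, Theorem \ref{T3} applies to $\Phi=\prod_{a\in A}(x-\pi(a))$. The roots of $\Phi$ lie in $\Z_p$ and are not all equal, and their mean $\alpha$ lies in $\Z_p$. In each case we shall see that the roots are distinct. Then $|k^\wedge\pi(A)|\geq N+1$ by (\ref{DP}), and Lemma \ref{lift} applies.

In case (a) we have $\delta\neq0$. So the roots are distinct and form an arithmetic progression, and (i) follows.

In case (b), suppose that $c'\neq0$. Each root $\xi$ of $x^6+cx+c'$ is a non-zero element of $\Z_{11}$, so $(c\pm1)\xi=-c'$. This allows at most two distinct roots. Each has multiplicity at most two, since $30\xi^4\neq0$, and this is impossible in degree $6$. Hence $c'=0$, and then $c=\pm1$. Thus the roots of $\Phi$ are $\alpha+\beta\xi$ with $\xi\in\{0,1,3,4,5,9\}$, for some $\beta=\pm1$. Let $a_\xi\in A$ be the corresponding elements, and put $b_\xi=a_\xi-a_0$. Lemma \ref{lift} gives
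$$
b_4=b_1+b_3,\quad b_5=b_1+b_4,\quad b_9=b_4+b_5,\quad b_1=b_3+b_9,\quad b_3=b_5+b_9.
$$
By the first three relations, the last two become $2b_1+3b_3=0$ and $5b_1+2b_3=0$. So $b_3=3b_1$ and $11b_1=0$, and $b_\xi=\xi b_1$ for all $\xi$. This is (iii).

In case (c) we have $c\neq0$. Since $2$ has order $8$ modulo $17$, the roots of $\Phi$ are $\alpha+2^i\beta$ with $i\in\Z/8\Z$, for some $\beta\neq0$. Let $a_i\in A$ be the corresponding elements. By Lemma \ref{lift}, the sum $z=a_i+a_{i+4}$ does not depend on $i$, and $a_i+a_{i+1}=a_{i+2}+a_{i+4}$. Thus $b_i=2a_i-z$ satisfies
$$
b_{i+4}=-b_i,\qquad b_{i+2}=b_{i+1}+2b_i.
$$
For $g_i=b_{i+1}-2b_i$ this gives $g_{i+4}=-g_i$ and $g_{i+1}=-g_i$, so $2g_i=0$. As $G$ has no element of order $2$, we get $b_i=2^ib_0$ and $17b_0=0$. With $d=9b_0$ we have $2d=b_0$, and hence $a_i=(a_0-d)+2^id$. This is (iv).
\qed

\section{The proof of Theorem \ref{T3}}

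In this section $R=\F$, $3\leq k\leq m$ and $p>N+1$. In particular $p>n+1$ and $p\geq11$. We shall compare $\Phi$ with a polynomial of the form (a). The leading term of the difference will force a linear relation between two operators on $W$, and the next two lemmas serve to exclude that relation.

Let $\Lambda$ be the ring of symmetric polynomials in $x_1,\ldots,x_k$ over $\F$. Write $e_j$, $h_j$ and $S_\lambda$ for the elementary, complete and Schur polynomials, and put
$$
\sigma_s=x_1^s+\cdots+x_k^s,\qquad\Delta=\prod_{i<j}(x_i-x_j),\qquad H=H_{k,m}=\Lambda/I,
$$
where $I$ is the ideal generated by the $h_j$ with $j>m$. By the Pieri and Jacobi-Trudi formulas, $I$ is spanned by the $S_\lambda$ with $\lambda_1>m$. Since $S_\lambda\Delta=\det(x_i^{\lambda_j+k-j})$, the ideal $I$ consists of those $\phi$ with $\phi\Delta\in(x_1^n,\ldots,x_k^n)$. Moreover $S_\lambda\mapsto w_\lambda$ is a graded linear isomorphism $H\to W$, under which multiplication by $\sigma_s$ becomes $\widehat{J^s}$.

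For $2\leq s\leq n-1$ define
\begin{equation}\label{t}
t=\begin{cases}
1,&\text{if }s\leq m\text{ or }s\notin\{4,5,7\},\\
2,&\text{if }m<s\in\{4,5,7\}\text{ and }(k,m)\neq(3,3),\\
3,&\text{if }s\in\{4,5\}\text{ and }(k,m)=(3,3).
\end{cases}
\end{equation}

\begin{lemma}\label{nondiv}
For $2\leq s\leq n-1$ we have $\sigma_s\notin\sigma_1^tH$.
\end{lemma}

\begin{proof}
If $k'\leq k$ and $m'\leq m$, then setting $x_i=0$ for $i>k'$ gives a ring homomorphism $H_{k,m}\to H_{k',m'}$ which preserves each $\sigma_j$. So it is enough to prove the assertion, with the same $s$ and $t$, in some $H_{k',m'}$.

\medskip\noindent\emph{Case 1: $s\leq m$.}
The rings $H$ and $\Lambda$ agree in degree $s$. The substitution $x_3=-x_1-x_2$, $x_i=0$ $(i>3)$ kills $\sigma_1$. It sends $\sigma_s$ to a polynomial in which $x_1^{s-1}x_2$ has coefficient $\pm s\neq0$.

\medskip\noindent\emph{Case 2: $s>m$ and $s\notin\{4,5,7\}$.}
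Decreasing $k$ and $m$ while keeping $3\leq k\leq m$, we may assume that $s=n-1$. Then $(k,m)$ is none of $(3,3)$, $(3,5)$, $(4,4)$.

Give the variable $u_j$ $(0\leq j\leq k)$ the weight $j$. Say that $\Gamma\in\F[u_0,\ldots,u_k]$ has \emph{type} $(r,\epsilon)$ if all its monomials have degree $r$ and weight $r+\epsilon$, and
$$
\sum_{j=1}^kju_{j-1}\frac{\partial\Gamma}{\partial u_j}=0.
$$
Types add under multiplication. Let $\chi(\Gamma)$ be the value of $\Gamma$ at $u_0=0$, $u_j=\binom kj^{-1}$ $(j\geq1)$. Consider the classical semi-invariants
\begin{align*}
\Gamma_1&=u_0u_2-u_1^2,\\
\Gamma_2&=u_0^2u_3-3u_0u_1u_2+2u_1^3,\\
\Gamma_3&=u_0^2u_3^2-6u_0u_1u_2u_3+4u_0u_2^3+4u_1^3u_3-3u_1^2u_2^2,\\
\Gamma_4&=u_0u_4-4u_1u_3+3u_2^2&&(k\geq4),\\
\Gamma_5&=u_0u_2u_4-u_0u_3^2-u_1^2u_4+2u_1u_2u_3-u_2^3&&(k\geq4),\\
\Gamma_6&=u_0^2u_5-5u_0u_1u_4+2u_0u_2u_3+8u_1^2u_3-6u_1u_2^2&&(k\geq5).
\end{align*}
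Their types are $(2,0)$, $(3,0)$, $(4,2)$, $(2,2)$, $(3,3)$, $(3,2)$. Put $\kappa=12/\big(k(k-1)^2(k-2)\big)$. The respective values of $\chi$ are
$$
-\frac1{k^2},\quad\frac2{k^3},\quad\frac\kappa{k^2},\quad-\kappa,\quad-\frac{8(k+1)}{k^2(k-1)^3(k-2)(k-3)},\quad\frac{2\kappa}k,
$$
and none of them vanishes in $\F$.

Some product $\Gamma$ of the $\Gamma_i$ has type $(m,k-1)$. Indeed, for $k=3$ take $\Gamma_3\Gamma_1^i\Gamma_2^j$ with $2i+3j=m-4$. For $k\geq4$ start from $\Gamma_4^{(k-1)/2}$ or $\Gamma_5\Gamma_4^{(k-4)/2}$, according to the parity of $k$; this has type $(k-1,k-1)$. If $m>k$, multiply by $\Gamma_1^i\Gamma_2^j$ with $2i+3j=m-k+1$. If $m=k\geq5$, replace one factor $\Gamma_4$ by $\Gamma_6$. In all cases $\chi(\Gamma)\neq0$.

Let $g\in\Lambda$ be obtained from $\Gamma$ by putting $u_j=e_j/\binom kj$ for $0\leq j\leq k$. Then $g=\sum c_\nu e_\nu$, where $\nu$ runs over partitions of $s$ with at most $m$ parts, and $\chi(\Gamma)$ is the sum of the $c_\nu$ for which $\nu$ has exactly $m$ parts. Write $\partial_i=\partial/\partial x_i$. Since $\sum_i\partial_ie_j=(k-j+1)e_{j-1}$, we have $\sum_i\partial_ig=0$. Thus $g\Delta$ is killed by $\sum_i\partial_i$, and it has degree less than $n$ in each variable. Consequently the linear form
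$$
\ell(\phi)=(\phi\Delta)(\partial_1,\ldots,\partial_k)\,(g\Delta)
$$
on the degree $s$ part of $\Lambda$ vanishes on the elements of $I+\sigma_1\Lambda$.

Let $\eta=(m,1^{k-1})$. Modulo $(x_1^n,\ldots,x_k^n)$ we have $\sigma_s\Delta\equiv\pm S_\eta\Delta$. So $\ell(\sigma_s)$ is the coefficient of $S_\eta$ in $g$, multiplied by the non-zero element $\pm k!\,(n-1)!\prod_{j<k}j!$. The coefficient of $S_\eta$ in $e_\nu$ is the number of semistandard tableaux of shape $(k,1^{m-1})$ and content $\nu$. This is $1$ if $\nu$ has $m$ parts, and $0$ if it has fewer. Hence the coefficient of $S_\eta$ in $g$ is $\chi(\Gamma)$, and $\ell(\sigma_s)\neq0$.

\medskip\noindent\emph{Case 3: $s>m$ and $s\in\{4,5,7\}$.}
Decreasing $k$ and $m$, we are left with the five triples $(k,m,s)$ below. Put $y_j=(-1)^{j-1}e_j$, so that $y_1=\sigma_1$. The polynomials $h_j$ and $\sigma_j$ are read off from
$$
\sum_{j\geq0}h_jz^j=\frac1{1-\sum_iy_iz^i},\qquad\sum_{j\geq1}\sigma_jz^{j-1}=\frac{\sum_iiy_iz^{i-1}}{1-\sum_iy_iz^i}.
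$$
In each case we work modulo $y_1^t$. We list the monomials of degree $s$, followed by the coordinates of a spanning set of $I$ in that degree and those of $\sigma_s$.
\begin{itemize}
\item $(3,3,4)$, $t=3$, monomials $y_2^2,\ y_1y_3,\ y_1^2y_2$:
$$h_4=(1,2,3),\qquad\sigma_4=(2,4,4).$$
\item $(3,3,5)$, $t=3$, monomials $y_2y_3,\ y_1y_2^2,\ y_1^2y_3$:
$$y_1h_4=(0,1,2),\qquad h_5=(2,3,3),\qquad\sigma_5=5(1,1,1).$$
\item $(3,4,5)$, $t=2$, monomials $y_2y_3,\ y_1y_2^2$:
$$h_5=(2,3),\qquad\sigma_5=5(1,1).$$
\item $(3,5,7)$, $t=2$, monomials $y_2^2y_3,\ y_1y_2^3,\ y_1y_3^2$:
$$y_1h_6=(0,1,1),\qquad h_7=(3,4,3),\qquad\sigma_7=7(1,1,1).$$
\item $(4,4,7)$, $t=2$, monomials $y_2^2y_3,\ y_3y_4,\ y_1y_2^3,\ y_1y_3^2,\ y_1y_2y_4$:
\begin{gather*}
y_2h_5=(2,0,3,0,2),\qquad y_1h_6=(0,0,1,1,2),\\
h_7=(3,2,4,3,6),\qquad\sigma_7=7(1,1,1,1,2).
\end{gather*}
\end{itemize}
The linear forms with coefficients
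$$
(3,0,-1),\quad(3,-4,2),\quad(3,-2),\quad(1,-3,3),\quad(6,-7,-4,4,0)
$$
vanish on the respective spanning sets. On $\sigma_s$ they take the values $2,5,5,7,-7$, which are non-zero since $p\geq11$.
\end{proof}

Define $U$ on $V$ by $Uv_i=i(n-i)v_{i-1}$ and $Uv_0=0$. For any endomorphism $Y$ of $V$, put
$$
M(Y)=\sum_{b=0}^NE^{N-b}\,\widehat Y\,E^b.
$$

\begin{lemma}\label{sl2}
If $2\leq s\leq n-1$ and $p>N+t$, then $M(U^s)$ is not a scalar multiple of $E^{N-s}$.
\end{lemma}

\begin{proof}
Note that $t\leq s$, and that $2s\leq N+1$ because $N+1-2(n-1)=(k-2)(m-2)-1$. Put $L=\widehat U$ and $X=\widehat{U^s}$. These operators commute, and they lower the degree by $1$ and by $s$ respectively.

After rescaling the $v_i$, the transpose of $U$ has the same matrix as $J$. So the dual of $W$ can be identified with $H$ in such a way that the transposes of $L$ and $X$ are multiplication by $\sigma_1$ and $\sigma_s$. By Lemma \ref{nondiv}, there is $w\in W_s$ with
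$$
L^tw=0,\qquad Xw\neq0.
$$

Since $(UJ-JU)v_i=(n-1-2i)v_i$, the operator $LE-EL$ acts on $W_d$ as the scalar $N-2d$. Hence
\begin{equation}\label{comm}
LE^iz=E^iLz+i(N-2d-i+1)E^{i-1}z\qquad(z\in W_d,\ i\geq1).
\end{equation}
We claim that $w$ is a sum of vectors $E^jz$ with $0\leq j<t$, $z\in W_{s-j}$ and $Lz=0$. Suppose that $w'\in W_s$ and $L^{j+1}w'=0$, where $1\leq j<t$. Then $z=L^jw'$ is killed by $L$, and by (\ref{comm}),
$$
L^jE^jz=\prod_{i=1}^ji(N-2s+2j-i+1)\cdot z.
$$
All the factors lie between $1$ and $N$. So subtracting a multiple of $E^jz$ from $w'$ leaves a vector killed by $L^j$, and the claim follows by induction. We may therefore fix $j<t$, $d=s-j\geq1$ and $z\in W_d$ with
$$
Lz=0,\qquad XE^jz\neq0.
$$

Clearly $E^{N-d+1}z=0$. For $N-2d+2\leq i\leq N-d+1$, the coefficient $i(N-2d-i+1)$ is non-zero in $\F$. So applying $L$ repeatedly gives $E^{N-2d+1}z=0$. Since $d\geq1$ and $E^jz\neq0$, we obtain
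\begin{equation}\label{van}
E^{N-s}E^jz=0,\qquad r:=N-2d-j=N-s-d\geq0.
\end{equation}

It remains to show that $M(U^s)E^jz\neq0$. For $y\in W_b$ with $1\leq b\leq N$ we have $E^{N-b+1}y=0$, so (\ref{comm}) gives $E^{N-b+1}Ly=b(N-b+1)E^{N-b}y$. By iteration,
$$
E^{N-b}y=\frac{(N-b)!}{b!\,N!}\,E^NL^by\qquad(y\in W_b,\ 0\leq b\leq N).
$$
Also by (\ref{comm}),
$$
L^bE^{b+j}z=\frac{(b+j)!}{j!}\,r(r-1)\cdots(r-b+1)\,E^jz.
$$
Taking $y=XE^{b+j}z$ and using $LX=XL$, we find
\begin{align*}
M(U^s)E^jz&=\sum_{b=0}^r\binom{b+j}j\frac{(N-b)!\,r!}{N!\,(r-b)!}\cdot E^NXE^jz\\
&=\binom N{s+d}^{-1}\sum_{b=0}^r\binom{b+j}j\binom{N-b}{s+d}\cdot E^NXE^jz\\
&=\binom N{s+d}^{-1}\binom{N+j+1}{2s+1}\cdot E^NXE^jz.
\end{align*}
Here $XE^jz$ is a non-zero multiple of $w_\emptyset$, and $E^Nw_\emptyset\neq0$ by (\ref{SYT}). The last binomial coefficient is non-zero in $\F$, because $2s+1\leq N+j+1\leq N+t<p$. Comparison with (\ref{van}) proves the lemma.
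\end{proof}

We turn to Theorem \ref{T3} itself. Let $P$ be monic of degree $N+1$ with $P(D_\Phi)=0$. The numbers $\alpha+(2i-n-1)\delta$ $(1\leq i\leq n)$ have sum $n\alpha$, and the sum of their squares is $n\alpha^2+n(n^2-1)\delta^2/3$. Since $p>n+1$, there is exactly one polynomial $\Phi_0$ of the form (a) for which $\Psi=\Phi-\Phi_0$ has degree at most $n-3$. If $\Psi=0$ we are done. So let $\Psi$ have leading term $\gamma x^{n-1-s}$, where $\gamma\neq0$ and $2\leq s\leq n-1$.

Put $D_0=D_{\Phi_0}$. By (\ref{mu}), whether or not $\delta=0$, there is a monic $P_0$ of degree $N+1$ with $P_0(D_0)=0$. Put $Q=P-P_0$. For $s\leq i\leq n-1$, let $Y_i$ send $v_i$ to $v_{i-s}$ and kill the other basis vectors. The map $T_\Phi-T_{\Phi_0}$ sends $v_{n-1}$ to $-\Psi$ and kills the other $v_i$. So $B=D_\Phi-D_0$ has degree at most $-s$, and its component of degree $-s$ is $-\gamma\widehat{Y_{n-1}}$. Expanding $P(D_0+B)$, we see that
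$$
Q(D_0)=P(D_0)-P(D_0+B)
$$
has degree at most $N-s$, and that its component of degree $N-s$ is $\gamma M(Y_{n-1})$. Since $\deg Q\leq N$ and $E^N\neq0$, (\ref{top}) shows that
\begin{equation}\label{rel}
\deg Q\leq N-s,\qquad M(Y_{n-1})\in\F\cdot E^{N-s}.
\end{equation}

For $s<i\leq n-1$ we have $Y_i-Y_{i-1}=JZ-ZJ$, where $Z$ sends $v_i$ to $v_{i-s-1}$ and kills the other basis vectors. Hence
$$
M(Y_i)-M(Y_{i-1})=E^{N+1}\widehat Z-\widehat ZE^{N+1}=0.
$$
As $U^s$ is a linear combination of the $Y_i$, (\ref{rel}) gives $M(U^s)\in\F\cdot E^{N-s}$. By Lemma \ref{sl2}, we must have $p\leq N+t$. Thus $t\geq2$, and $m\leq6$ by (\ref{t}). If $t=3$, then $k=m=3$ and $p=11$. If $t=2$, then $p=km+2$, which forces $(k,m)=(3,5)$. So we are in one of the cases
\begin{equation}\label{spor}
(k,m,p)=(3,3,11),\ s\in\{4,5\};\qquad(k,m,p)=(3,5,17),\ s=7.
\end{equation}
If $\delta=0$, these give (b) and (c).

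Finally, we show that $\delta\neq0$ is impossible. Let $\tau$ be an indeterminate, put $D_\tau=D_0+\tau B=D_{\Phi_0+\tau\Psi}$, and write
$$
(P_0+\tau Q)(D_\tau)\,w_\emptyset=\sum_{i\geq0}\tau^ir_i,\qquad r_i\in W.
$$
We have $r_0=0$, and putting $\tau=1$ gives $\sum r_i=0$. Since $B$ has degree at most $-s$ and $\deg Q\leq N-s$, the vector $r_i$ lies in the sum of the $W_d$ with $d\leq N+1-i(s+1)$. In (\ref{spor}) we have $2(s+1)\geq N+1$. Hence $r_i\in W_0$ for $i\geq2$, and so $r_1\in W_0$ as well. After changing the constant term of $P_0+\tau Q$, we obtain a monic $P_\tau$ of degree $N+1$ over $\F[\tau]$ with $P_\tau(D_\tau)w_\emptyset=0$.

The roots of $\Phi_0$ are simple. By Hensel's lemma they lift to the set $A_\tau\subseteq\F[[\tau]]$ of roots of $\Phi_0+\tau\Psi$. By (\ref{diag}), $P_\tau$ vanishes on $k^\wedge A_\tau$, so $|k^\wedge A_\tau|\leq N+1$. The roots of $\Phi_0$ form an arithmetic progression with exactly $N+1$ restricted sums. Lemma \ref{lift}, applied to reduction modulo $\tau$, shows that $A_\tau$ is an arithmetic progression. Thus $\Phi_0+\tau\Psi$ has the form (a) over $\F((\tau))$. But a polynomial of that form is determined by its coefficients of $x^{n-1}$ and $x^{n-2}$. This gives $\Psi=0$, a contradiction.
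\qed

\section{The proof of Theorem \ref{T2}}

Put $p=p(G)$, so that $p\leq N$, and assume that $2\leq k\leq m$. If $A$ lies in a coset of a subgroup of order $p$, then $|k^\wedge A|=p$ by (\ref{DP}). For the converse we need one more lemma.

\begin{lemma}\label{simple}
Suppose that $2\leq k\leq m$ and $p\leq N$. Let $\Phi$ be a monic polynomial of degree $n$ whose roots lie in $\Z_p$ and are not all equal. If $D_\Phi$ is annihilated by a monic polynomial of degree $p$, then the roots of $\Phi$ are distinct.
\end{lemma}

\begin{proof}
Write $D_\Phi^p=Q(D_\Phi)$ with $\deg Q<p$. Let $\rho$ be the remainder of $x^p$ modulo $\Phi$, and put $s=\deg\rho\leq n-1$. The operator $D_\Phi$ is induced by a sum of $k$ commuting operators on $V^{\otimes k}$. So in characteristic $p$,
\begin{equation}\label{frob}
Q(D_\Phi)w_\emptyset=D_\Phi^pw_\emptyset=\widehat{T_\Phi^{\,p}}\,w_\emptyset=\widehat{\rho(T_\Phi)}\,w_\emptyset.
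\end{equation}
Suppose that $s\geq2$. The top component of the right side is a non-zero multiple of
\begin{equation}\label{hooks}
\widehat{J^s}w_\emptyset=\sum_{\lambda=(s-i,1^i)}(-1)^iw_\lambda,
\end{equation}
and this sum is non-empty because $s\leq n-1$. By (\ref{SYT}) and (\ref{top}), applied to the left side of (\ref{frob}), we get $s=\deg Q<p$, and (\ref{hooks}) is proportional to $\sum_{|\lambda|=s}f^\lambda w_\lambda$. Every $f^\lambda$ here is non-zero modulo $p$.

If $s\geq4$, then, as $s<p\leq N$, the latter sum contains a partition which is not a hook, and this is impossible. If $s=2$, the coefficients of $(2)$ and $(1,1)$ give $p=2$, contrary to $s<p$. If $s=3$, then $N\geq p\geq5$, so $m\geq3$, and the coefficients of $(3)$ and $(2,1)$ give $p=3$, again contrary to $s<p$.

Hence $s\leq1$. Since $\rho(c)=c^p=c$ for two distinct roots $c$ of $\Phi$, we have $\rho=x$. Thus $\Phi$ divides $x^p-x$.
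\end{proof}

Now suppose that $|k^\wedge A|=p$. Translate $A$ so that $0\in A$, and put $K=\langle A\rangle$. We must show that $|K|=p$. Observe that a non-zero homomorphism on $K$ is never constant on $A$.

If $K$ maps onto $\Z_q$ for a prime $q>p$, then Lemma \ref{transfer} and (\ref{deg}) give $|k^\wedge A|\geq\min\{q,N+1\}>p$, which is false. So $K$ is a finite $p$-group. By Lemmas \ref{transfer} and \ref{simple}, every surjection $K\to\Z_p$ is injective on $A$. Take $a\in A\setminus\{0\}$. If $K\neq\langle a\rangle$, some such surjection would vanish at both $0$ and $a$. Hence $K$ is cyclic.

Assume that $|K|\geq p^2$, and let $A'$ be the image of $A$ under a surjection of $K$ onto $R=\Z/p^2\Z$. Then $A'$ has $n$ elements, which are distinct modulo $p$, and $|k^\wedge A'|\leq p$. Put $\Phi=\prod_{a\in A'}(x-a)\in R[x]$. By (\ref{diag}), $D_\Phi$ is annihilated by a monic polynomial of degree $p$ over $R$. Then (\ref{top}) gives $E^pw_\emptyset=0$. But $p\leq N$, so the sum (\ref{SYT}) with $j=p$ is non-empty. Its coefficients divide $p!$, and are therefore non-zero modulo $p^2$. This contradiction shows that $|K|=p$.
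\qed

\begin{thebibliography}{99}

\bibitem{ANR96} N. Alon, M. B. Nathanson and I. Z. Ruzsa, \emph{The polynomial method and restricted sums of congruence classes}, J. Number Theory \textbf{56} (1996), 404--417.

\bibitem{Ba15} B. Bajnok, \emph{Open problems about sumsets in finite abelian groups: minimum sizes and critical numbers}, arXiv:1512.03038.

\bibitem{Ca} C. Caldeira, \emph{Critical operators for the degree of the minimal polynomial of derivations restricted to Grassmann spaces}, Linear Algebra Appl.

\bibitem{DGHM24} D. F. Daza Urbano, R. Gonz\'alez-Mart\'{\i}nez, M. Huicochea Mason and A. Montejano Cantoral, \emph{One step further of an inverse theorem for the restricted set addition in $\Z/p\Z$}, arXiv:2410.20767.

\bibitem{DH94} J. A. Dias da Silva and Y. O. Hamidoune, \emph{Cyclic spaces for Grassmann derivatives and additive theory}, Bull. London Math. Soc. \textbf{26} (1994), 140--146.

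\bibitem{DP24} S. Du and H. Pan, \emph{The restricted sumsets in finite abelian groups}, arXiv:2403.03549.

\bibitem{FN16} L. M. Feh\'er and J. Nagy, \emph{Additive combinatorics using equivariant cohomology}, arXiv:1610.02539.

\bibitem{Ka04} Gy. K\'arolyi, \emph{The Erd\H os-Heilbronn problem in Abelian groups}, Israel J. Math. \textbf{139} (2004), 349--359.

\bibitem{Ka05} Gy. K\'arolyi, \emph{An inverse theorem for the restricted set addition in Abelian groups}, J. Algebra \textbf{290} (2005), 557--593.

\bibitem{LLL26} J. Li, H. Long and X. Liang, \emph{Inverse theorems and non-arithmetic critical pairs for restricted sumsets in $\Z_p$}, arXiv:2609.10148.

\bibitem{Ma95} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Na95} M. B. Nathanson, \emph{Inverse theorems for subset sums}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1409--1418.

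\bibitem{Pr82} R. A. Proctor, \emph{Solution of two difficult combinatorial problems with linear algebra}, Amer. Math. Monthly \textbf{89} (1982), 721--734.

\bibitem{VW09} V. H. Vu and P. M. Wood, \emph{The inverse Erd\H os-Heilbronn problem}, Electron. J. Combin. \textbf{16} (2009), R100.

\bibitem{Wa26} Y. Wang, \emph{A sharp lower bound for $h$-fold restricted sumsets of integers}, arXiv:2610.25073.

\end{thebibliography}

\end{document}
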